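# The Ziv–Merhav theorem for an arbitrary stationary source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the original Ziv–Merhav cross-entropy estimator converges almost surely for every stationary parsed source, provided the reference measure is upper decoupled with a bounded gap and satisfies a weak hitting-time bound. If the decoupling constant is bounded, ergodicity can replace the hitting-time bound. This settles the hidden-Markov problem of Barnfield, Grondin, Pozzoli and Raquépas. Neither boundedness assumption can be relaxed to any unbounded growth rate. In particular, the estimator can fail when the waiting-time estimator is consistent. For two samples of one weak Bernoulli source, we show that the critical mixing rate is $(\ln n)^{-1+o(1)}$.

## 1. Introduction

Let $\mathcal A$ be a finite alphabet and $T$ the shift on $\mathcal A^{\mathbb N}$. Let $P,Q$ be stationary measures, and let $x\sim P$ and $y\sim Q$ be independent. Put
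$$f_\ell(y)=-\ln P[y_1^\ell],\qquad H_\ell=\int f_\ell\,dQ,\qquad h_c(Q|P)=\lim_{\ell\to\infty}H_\ell/\ell ,$$
when the limit exists in $[0,\infty]$.

Given $m$, let $\lambda_i\ge0$ be the length of the longest prefix of $y_iy_{i+1}\cdots$ that occurs in $x_1^m$. The *Ziv–Merhav parsing* cuts $y_1^n$ into phrases from left to right. The phrase starting at $s$ has length $\max(\lambda_s,1)$, except that the final phrase is truncated at $n$. If there are $c_{n,m}$ phrases, set
$$Z_{n,m}=\frac{c_{n,m}\ln m}{n}.$$
The Ziv–Merhav estimator is $Z_N=Z_{N,N}$. Limits in $(n,m)$ are taken as $m\to\infty$ and $n/\ln m\to\infty$. Exceptional null sets will not depend on the sequence of pairs $(n,m)$.

We use two conditions on $P$. Write $\pi_a(m)$ for the probability that the word $a$ does not occur in $x_1^m$.

**(UD)** There are nonnegative *constants* $k_\ell=o(\ell)$ and nonnegative integer *gaps* $\tau_\ell=o(\ell)$ such that, for all words $a,b$ with $|a|=\ell$,
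$$P\big([a]\cap T^{-\ell-\tau_\ell}[b]\big)\le e^{k_\ell}P[a]P[b].$$

Summing over the first letters of $b$ shows that gaps may be enlarged. Bounded gaps may therefore be taken equal to a constant $\tau$.

**(H)** For every $\varepsilon>0$, we have $\pi_a(m)=O(m^{-2})$ uniformly over words with $|a|\le\varepsilon^{-1}\ln m$ and $P[a]\ge m^{-1+\varepsilon}$.

Condition (H) follows from any bound of the form
$$\pi_a(m)\le\exp\big(2-m\,e^{-o(|a|)}P[a]\big).\tag{1}$$
Kontoyiannis' bound, called KB in [2], implies (1). Hence so does selective lower decoupling [8, Lemma 3.1].

### Previous results

Ziv and Merhav [1] proved that $Z_N\to h_c(Q|P)$ almost surely for irreducible Markov sources. To my knowledge, the best result for their estimator is that of Barnfield, Grondin, Pozzoli and Raquépas [2]. It assumes that:

- $P$ satisfies (UD) with gap zero, a matching lower bound on its support, uniform exponential decay of cylinder probabilities, and KB;
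- $Q$ is ergodic and satisfies (UD) with gap zero and uniform exponential decay.

They leave the case of irreducible hidden-Markov measures as an open problem [2, §4.4].

The same authors [3, 4] then studied a *modified* estimator, whose phrases have length $\lambda_s+1$. They assume (UD) with bounded gaps for both measures, selective lower decoupling for $P$, and a nondegeneracy condition. They show that the limit points lie in the subdifferential of a pressure function. Consistency follows under further hypotheses, which cover nondegenerate irreducible hidden-Markov pairs. Their proof does not apply to the original estimator.

More is known about the waiting times $V_\ell(y,x)=\inf\{m: y_1^\ell\text{ occurs in }x_1^m\}$. The Wyner–Ziv property
$$\ell^{-1}\ln V_\ell(y,x)\to h\quad\text{almost surely}\tag{WZ}$$
holds with $h=h_c(Q|P)$ for all ergodic $Q$ and wide classes of $P$ [6, 7]. It also holds when $P=Q$ is weak Bernoulli [9].

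### New results

**Theorem 1.** *Let $P$ satisfy (UD) with bounded gaps. Assume that either*

*(i) $P$ satisfies (H), or*

*(ii) $P$ is ergodic and the constants $k_\ell$ are bounded.*

*Then for every stationary $Q$, almost surely,*
$$Z_{n,m}\to h_P(y):=\lim_{\ell\to\infty} f_\ell(y)/\ell\in[0,\infty].$$
*If $Q$ is ergodic, the limit is $h_c(Q|P)$.*

Case (i) contains the theorem of [2]. It removes every hypothesis on $Q$ other than stationarity, as well as the lower bound and the decay condition on $P$.

Case (ii) covers all $\psi$-mixing $P$. It also covers every hidden-Markov $P$ with a finite irreducible hidden chain, which **solves the problem of [2, §4.4]**. Indeed, such a $P$ is ergodic, and conditioning on the hidden state at time $|a|+1$ gives $P[ab]\le P[a]P[b]/p_*$, where $p_*$ is the least stationary probability of a hidden state.

Both boundedness assumptions in Theorem 1 are sharp.

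**Theorem 2.**

*(a) Let $\tau_\ell=o(\ell)$ be any nondecreasing unbounded sequence of nonnegative integers. There are ergodic $P,Q$ such that $P$ satisfies (1) and (UD) with gaps $\tau_\ell$, and (WZ) holds with $h=h_c(Q|P)<\infty$, but $\limsup Z_N=\infty$ almost surely.*

*(b) Let $k_\ell\ge0$ be any nondecreasing unbounded sequence, and let $Q$ be fair coin tossing. There is an ergodic $P$ with $P[ab]\le16e^{k_{|a|}}P[a]P[b]$ and $h_c(Q|P)=\ln2$, such that $\limsup Z_N=\infty$ almost surely.*

When $P=Q$, very slow mixing can replace decoupling. Let $(X_t)_{t\in\mathbb Z}$ be the two-sided process with law $P$. Let $\beta(n)$ be the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$ and the product of their laws. The measure is *weak Bernoulli* if $\beta(n)\to0$.

**Theorem 3.** *Let $Q=P$.*

*(a) If $\sum_n\beta(n)/n<\infty$, then $Z_{n,m}$ converges almost surely to the entropy rate of $P$.*

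*(b) For every function $\omega(n)\to\infty$, there is a weak Bernoulli $P$ with $\beta(n)\le\omega(n)/\ln n$ for large $n$, for which $(Z_N)$ is not bounded in probability.*

Thus $\beta(n)=O((\ln n)^{-\theta})$ suffices for $\theta>1$ and does not suffice for $\theta<1$.

The positive results rest on the next theorem, which identifies the only way the estimator can fail under (WZ). Note that $Z_{n,m}$ is the mean of the probability measure
$$\mu_{n,m}=\sum_{\text{phrases }w}\frac{|w|}{n}\,\delta_{(\ln m)/|w|}.$$

**Theorem 4.** *Let $Q$ be ergodic, and suppose that (WZ) holds with a constant $h\in[0,\infty]$. Then almost surely $\mu_{n,m}\to\delta_h$ weakly on $[0,\infty]$. Consequently $\liminf Z_{n,m}\ge h$. If $h<\infty$, $\eta>0$ and $\eta h<1$, then*
$$Z_{n,m}=h+\frac{\ln m}{n}\,\#\{\text{phrases of length}\le\eta\ln m\}+o(1).\tag{2}$$

In particular, the *median* of $\mu_{n,m}$ is consistent whenever (WZ) holds, including in the examples of Theorems 2(a) and 3(b).

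The method also gives a rigidity statement of the kind sought in [3, §4]. Grondin [5] proved the corresponding statement for $P=Q$, where no decoupling is needed.

**Theorem 5.** *Let $P$ satisfy (UD) with bounded gaps, and let $Q$ be stationary. For $Q$-almost every $y$, every sequence of parsings $y_1^n=w_1\cdots w_{c_n}$ with $c_n=o(n)$ satisfies $-\frac1n\sum_j\ln P[w_j]\to h_P(y)$.*

The proofs of Theorems 1, 3(a) and 4 use only that a phrase starting at $s$ has length at most $\lambda_s+1$, and at least $\lambda_s$ unless it is final. These theorems therefore also hold for the modified estimator of [3]. Its denominator $N-c_{N,N}$ does not affect the limit.

## 2. Phrase lengths: proof of Theorem 4

The starting points of the phrases depend on the data in a complicated way. We avoid them by counting all sites, in the spirit of Ornstein and Weiss [10]. The only property of match lengths we need is
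$$\lambda_{i+1}\ge\lambda_i-1.$$

**Lemma 6.** *Let $1\le u<v$ be integers.*

*(a) The phrases of length at least $v$ have total length at most $\frac v{v-u}\#\{i\le n:\lambda_i\ge u\}$.*

*(b) The phrases of length at most $u$ have total length at most $\frac v{v-u}\#\{i\le n:\lambda_i<v\}+2v$.*

*Proof.* (a) In a phrase of length $\ell\ge v$, the first $\ell-u$ sites satisfy $\lambda_i\ge u$. Moreover $\ell-u\ge\ell(v-u)/v$.

(b) Let $p\ge v$ be a site in a nonfinal phrase of length at most $u$ that starts at $s$. Then $\lambda_s\le u$. Hence the $v-u$ sites $i\in(s-v+u,s]$ satisfy $\lambda_i<v$. They all lie in $(p-v,p]$. Each $i$ lies in $(p-v,p]$ for at most $v$ values of $p$, so double counting gives the first term. The sites $p<v$ and the final phrase contribute at most $2v$. ∎

By Fubini's theorem, we may fix $x$ such that (WZ) holds for $Q$-almost every $y$. It suffices to treat rational thresholds below.

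Let $0<\alpha<\alpha'<h$, and put $u=\lceil(\ln m)/\alpha'\rceil$ and $v=\lfloor(\ln m)/\alpha\rfloor$. The sets
$$E_j=\{y:V_\ell(y,x)\le e^{\alpha'\ell}\text{ for some }\ell\ge j\}$$
satisfy $Q(E_j)\to0$. If $\lambda_i\ge u$, then $V_u(T^{i-1}y,x)\le m\le e^{\alpha'u}$. Hence $T^{i-1}y\in E_j$ as soon as $u\ge j$.

Birkhoff's theorem, applied to each $E_j$, now gives $\#\{i\le n:\lambda_i\ge u\}=o(n)$. Since $v/(v-u)$ stays bounded, Lemma 6(a) yields $\mu_{n,m}([0,\alpha])\to0$.

Next let $h<\gamma'<\gamma<\infty$, and put $u=\lceil(\ln m)/\gamma\rceil$ and $v=\lfloor(\ln m)/\gamma'\rfloor$. If $\lambda_i<v$, then $V_v(T^{i-1}y,x)>m\ge e^{\gamma'v}$. The same argument, with the sets $\{y:V_\ell(y,x)>e^{\gamma'\ell}\text{ for some }\ell\ge j\}$, gives $\#\{i\le n:\lambda_i<v\}=o(n)$. Since $v=o(n)$, Lemma 6(b) yields $\mu_{n,m}([\gamma,\infty])\to0$.

This proves weak convergence, and hence the lower bound on the means. Finally,
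$$\int_{[0,1/\eta)}t\,d\mu_{n,m}(t)\to h,$$
and the integral over $[1/\eta,\infty)$ is the middle term of (2). ∎

## 3. Intervals of small total length carry little information

In this section $Q$ is ergodic. For an interval $I=[s,t]$ of integers, put $f(I)=-\ln P[y_s^t]$. This is increasing in $I$.

Assume (UD). Let $J_1<\dots<J_r$ be subintervals of $[1,n]$ with at least $\tau_{|J_i|}$ sites between $J_i$ and $J_{i+1}$. Applying (UD) from left to right gives
$$f_n(y)\ge\sum_i\big(f(J_i)-k_{|J_i|}\big).\tag{3}$$

Fix $R$, and sort the subintervals of $[1,n]$ of length $R$ by their starting point modulo $R+\tau_R$. Let $\mathcal B_n$ be a class with the largest sum of $f$. It has at most $n/R$ members, and Birkhoff's theorem gives
$$\liminf_n\frac1n\sum_{B\in\mathcal B_n}f(B)\ge\frac{H_R}{R+\tau_R}\quad\text{almost surely}.\tag{4}$$

The next lemma is known [11]. We include a short proof by Steele's method [12].

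**Lemma 7.** *Under (UD), $h_c(Q|P)$ exists in $[0,\infty]$, and $f_\ell/\ell\to h_c(Q|P)$ almost surely.*

*Proof.* The function $h=\limsup f_\ell/\ell$ satisfies $h\circ T\le h$, so it is almost surely constant. Let $0<\alpha<h$. Let $F_L$ be the set where $f_\ell-k_\ell\ge\alpha(\ell+\tau_\ell)$ for some $\ell\ge1$ with $\ell+\tau_\ell\le L$. Then $Q(F_L)\to1$.

Scan $[1,n-L]$ from the left. At a site $i$ with $T^{i-1}y\in F_L$, select a corresponding interval of length $\ell$ and advance by $\ell+\tau_\ell$. Otherwise advance by one. By (3),
$$f_n\ge\alpha\big(n-L-\#\{i\le n:T^{i-1}y\notin F_L\}\big).$$
Thus $\liminf f_n/n\ge\alpha Q(F_L)$, and so $f_n/n\to h$.

Fatou's lemma gives $\liminf H_R/R\ge h$. Conversely, (3) and (4) give $H_R/(R+\tau_R)\le h+k_R/R$. ∎

We shall use the following consequence of Birkhoff's theorem, obtained by writing $g\le M+(g-M)^+$ with $M$ large.

**(B)** If $0\le g\in L^1(Q)$, then for almost every $y$ and every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, we have $\sum_{i\in S}g(T^{i-1}y)\le\varepsilon n$ for all $S\subset[1,n]$ with $|S|\le\delta n$.

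The key step is an analogue for the nonadditive function $f$. Consider this property of $y$.

**(U)** For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every family $\mathcal I$ of disjoint subintervals of $[1,n]$ of total length at most $\delta n$ satisfies $\sum_{I\in\mathcal I}f(I)\le\varepsilon n$.

**Lemma 8.** *Property (U) holds for $Q$-almost every $y$ in each of the following cases:*

*(a) $P$ satisfies (UD) with constant gap $\tau$, and $h=h_c(Q|P)<\infty$;*

*(b) $P=Q$.*

*Proof.* (a) The idea is that the blocks of $\mathcal B_n$ already account for almost all of $f_n$. Choose $R$ with
$$h-\frac{H_R}{R+\tau}+\frac{k_R}R<\varepsilon.$$
By the last line of the preceding proof, $f_R\in L^1(Q)$. Put $\kappa=\sup_\ell k_\ell/\ell<\infty$.

Suppose first that the members of $\mathcal I$ are separated by at least $\tau$ sites. Delete from $\mathcal B_n$ the blocks at distance at most $\tau$ from $\bigcup\mathcal I$. There are at most $(2\tau+1)\delta n$ such blocks. By (B), their values of $f$ sum to at most $\varepsilon n$ when $\delta$ is small and $n$ is large.

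Apply (3) to $\mathcal I$ together with the remaining blocks:
$$\sum_{I\in\mathcal I}f(I)\le f_n-\sum_{B\in\mathcal B_n}f(B)+\varepsilon n+\kappa\delta n+\frac{k_R}{R}n.$$
If $\kappa\delta\le\varepsilon$, then Lemma 7 and (4) bound the right side by $4\varepsilon n$ for large $n$, uniformly in $\mathcal I$.

A general disjoint family splits into $\tau+1$ separated families, by taking every $(\tau+1)$-th interval. This proves (U).

(b) Let $g(y)=\sup_{\ell\ge1}\ln(P[y_2^\ell]/P[y_1^\ell])$, where the empty word has probability one. Chung's maximal inequality states that $P(g>t)\le|\mathcal A|e^{-t}$ (see [13] or [5, Lemma 2.1]). Hence $g\in L^1(P)$. Telescoping gives $f(I)\le\sum_{i\in I}g(T^{i-1}y)$, and (B) applies. ∎

## 4. Proof of Theorem 1

### 4.1. Short phrases are negligible

Let $M_m(x)$ be the union of the cylinders $[a]$ such that $|a|\le\ln m$, $P[a]\ge m^{-1/8}$, and $a$ does not occur in $x_1^m$. Define
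$$G_x=\sup_m\,(\ln m)\mathbf 1_{M_m(x)}.$$

**Proposition 9.** *Let $Q$ be ergodic. Suppose that (WZ) holds with a constant $h<\infty$, that (U) holds almost surely, and that $G_x\in L^1(Q)$ for $P$-almost every $x$. Then $Z_{n,m}\to h$ almost surely.*

*Proof.* Fix $\eta\in(0,1/2)$ with $\eta h<1$. Let $S$ be the set of starting points of nonfinal phrases of length at most $\eta\ln m$. By Theorem 4, these phrases have total length $o(n)$. In particular $|S|=o(n)$.

For $s\in S$, put $I_s=[s,s+\lambda_s]$. This interval lies in its phrase extended by one site. Hence $I_s\subset[1,n]$, $|I_s|\le\ln m$, and $\sum_s|I_s|=o(n)$. The intervals coming from odd-numbered phrases are disjoint, and so are those from even-numbered phrases. Therefore (U) gives $\sum_sf(I_s)=o(n)$.

The word carried by $I_s$ does not occur in $x_1^m$. So either $f(I_s)>\frac18\ln m$ or $T^{s-1}y\in M_m(x)$. Using (B), we get
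$$|S|\ln m\le\sum_{s\in S}\big(8f(I_s)+G_x(T^{s-1}y)\big)=o(n).$$
The final phrase contributes $(\ln m)/n=o(1)$. Now apply (2). ∎

### 4.2. Case (i)

First let $Q$ be ergodic, and put $h=h_c(Q|P)$. We verify (WZ) by Kontoyiannis' argument [6]. Using Lemma 7, fix $y$ with $f_\ell(y)/\ell\to h$.

- If $0<\alpha<h$, then $P(V_\ell\le e^{\alpha\ell})\le e^{\alpha\ell-f_\ell(y)}$, which is summable.
- If $\gamma>h$ and $m=\lfloor e^{\gamma\ell}\rfloor$, then (H) applies to $y_1^\ell$ for a suitable $\varepsilon$ and all large $\ell$. Thus $P(V_\ell>m)=O(e^{-2\gamma\ell})$.

The Borel–Cantelli lemma and Fubini's theorem give (WZ). If $h=\infty$, Theorem 4 finishes the proof.

If $h<\infty$, Lemma 8(a) gives (U). There are at most $m^{1/8}\ln m$ nonempty words with $|a|\le\ln m$ and $P[a]\ge m^{-1/8}$. By (H),
$$P\big(M_m(x)\ne\emptyset\big)=O(m^{-15/8}\ln m),$$
which is summable. So $G_x$ is bounded for almost every $x$, and Proposition 9 applies.

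Finally, the set of pairs $(x,y)$ for which $f_\ell(y)/\ell$ and $Z_{n,m}$ converge to a common limit is Borel and does not depend on $Q$. Integrating over the ergodic decomposition gives the result for stationary $Q$. ∎

*Remark.* Boundedness of the gaps was used only to obtain (U). If $P[a]\ge e^{-C|a|}$ whenever $P[a]>0$, then (U) is immediate when $h<\infty$. For such $P$, case (i) holds with any gaps $\tau_\ell=o(\ell)$.

### 4.3. Case (ii)

It suffices to prove (1). For related structural results on mixing coefficients, see Bradley [14] and Berbee [15].

**Proposition 10.** *Let $P$ be ergodic and satisfy (UD) with constant gap $\tau$ and $e^{k_\ell}\le C$. There is $K$ such that, for all words $a$ and all $m$,*
$$\pi_a(m)\le\exp\Big(1-\frac{mP[a]}{K|a|}\Big).$$

*Proof.* **Step 1: mixing on average.** Work with the two-sided process. By (UD), the joint law of $X^-=(X_t)_{t\le0}$ and $X^+=(X_t)_{t>\tau}$ has a density $\phi\le C$ with respect to the product of their laws. Let $P^-$ be the law of $X^-$. For $P^-$-almost every $z$, the function $\phi_z=\phi(z,X^+)$ has mean one. The mean ergodic theorem and dominated convergence give
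$$\theta_g:=\int\Big\|\frac1g\sum_{j=0}^{g-1}\phi_z\circ T^{-j}-1\Big\|_{L^1(P)}dP^-(z)\longrightarrow0\qquad(g\to\infty).$$
For $A\in\sigma(X^-)$, $B\in\sigma(X^+)$ and $j\ge0$, we have
$$P(A\cap T^{-j}B)=\int_A\mathbb E\big[(\phi_z\circ T^{-j})\mathbf 1_B\big]\,dP^-(z).$$
Therefore
$$\frac1g\sum_{j=0}^{g-1}P(A\cap T^{-j}B)\le P(A)P(B)+\theta_g.\tag{5}$$

**Step 2: a uniform chance of a hit.** Let $|a|=\ell$ and $p=P[a]>0$. Take $\lceil1/p\rceil$ consecutive slots of length $\ell+\tau$, and let $n_0$ be their total length. Let $Y$ count the slots that begin with $a$. Then $\mathbb EY\ge1$ and $\mathbb EY^2\le\mathbb EY+C(\mathbb EY)^2$. By Cauchy–Schwarz,
$$\pi_a(n_0)\le1-c,\qquad c=\frac1{1+C}.$$

**Step 3: amplification.** Put $n_1=\tau+g+n_0$. Apply (5) to the events that $a$ is absent from $X_{1-m}^0$ and from $X_{\tau+1}^{\tau+n_0}$. This gives $\pi_a(m+n_1)\le(1-c)\pi_a(m)+\theta_g$, and hence
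$$\pi_a(jn_1)\le(1-c)^j+\theta_g/c.$$
Choose $g$ and $j$, independently of $a$, so that the right side is at most $1/(eC)$.

With $n_2=jn_1+\tau$, condition (UD) now gives
$$\pi_a(in_2)\le\big(C\pi_a(jn_1)\big)^i\le e^{-i}\qquad(i\ge0).$$
Since $n_2\le K\ell/p$ with $K$ independent of $a$, the proposition follows. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 3(a)

Since $\beta$ is nonincreasing, the hypothesis implies $\beta(n)\to0$. So $P$ is weak Bernoulli, and in particular ergodic. Marton and Shields [9] proved that (WZ) then holds for $Q=P$, with $h$ the entropy rate. Lemma 8(b) gives (U). By Proposition 9, it suffices to show that $\mathbb E_x\int G_x\,dP<\infty$.

Let $m_k=2^{2^k}$ and $L=\lfloor2\ln m_k\rfloor$. Let $W_k$ be the set of nonempty words with $|a|\le L$ and $P[a]\ge m_k^{-1/4}$. Let $M'_k(x)$ be the union of the cylinders of the words in $W_k$ that are absent from $x_1^{m_k}$. Then
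$$M_m(x)\subset M'_k(x)\qquad\text{for }m_k\le m<m_{k+1}.$$

Put $g=m_{k-1}=\sqrt{m_k}$ and $R=g/2$, and take $k$ large enough that $L\le g$. Consider the $R$ subwords of $x_1^{m_k}$ of length $L$ starting at the sites $2g(r-1)+1$, $1\le r\le R$. Let $\hat\nu$ be their empirical distribution. Let $\nu$ be the average over $r$ of the conditional law of the $r$-th word given the earlier ones. Write $P_L$ for the marginal of $P$ on $\mathcal A^L$.

The definition of $\beta$ and the orthogonality of martingale differences give, respectively,
$$\mathbb E\|\nu-P_L\|_{TV}\le\beta(g),\qquad\mathbb E\big(\hat\nu[a]-\nu[a]\big)^2\le P[a]/R .$$

The set $M'_k(x)$ has $\hat\nu$-measure zero and is a disjoint union of cylinders from $W_k$. Also $\sqrt{P[a]}\le m_k^{1/8}P[a]$ for $a\in W_k$. Hence
$$\mathbb E_xP\big(M'_k(x)\big)\le\beta(g)+\sum_{a\in W_k}\sqrt{P[a]/R}\le\beta(m_{k-1})+O\big(2^km_k^{-1/8}\big).$$

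We have $G_x\le\sum_{k\ge0}2^{k+1}\mathbf 1_{M'_k(x)}$, so it remains to check that $\sum_k2^k\beta(m_{k-1})<\infty$. By monotonicity, $2^k\beta(m_{k-1})$ is at most a constant times $\sum_{m_{k-2}<n\le m_{k-1}}\beta(n)/n$. These sums are summable in $k$ by hypothesis. ∎

## 6. Counterexamples

If a word of length at least two is absent from $x_1^N$, each of its occurrences in $y_1^N$ has a phrase boundary in its interior. Hence $c_{N,N}$ is at least the size of any family of occurrences of such words that pairwise share at most one site. All three constructions use this observation.

### 6.1. Unbounded gaps: proof of Theorem 2(a)

We build rare "bursts", each of which forces many phrases but is paid for only once in $-\ln P$.

**An auxiliary measure.** Choose odd integers $\ell_{k,j}\ge3$, for $k\ge1$ and $1\le j\le4^k$, all distinct, such that
$$\tau_{\ell_{k,j}}\ge\sum_{i>j}\ell_{k,i}.\tag{6}$$
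Since $\tau$ is unbounded, this can be done for each $k$ in decreasing order of $j$. Define
$$B_k=10^{\ell_{k,1}-1}\,10^{\ell_{k,2}-1}\cdots10^{\ell_{k,4^k}-1},\qquad t_k=|B_k|\ge3\cdot4^k,\qquad D_j=10^{2j-1},$$
where $10^r$ denotes a one followed by $r$ zeros.

Let $P_0$ be the stationary concatenation of independent blocks, equal to $B_k$ with probability $e^{-t_k}$ and to $D_j$ with probability $cj^{-3}$. Here $c>0$ is a normalizing constant. The mean block length $\mu$ is finite. The event $R_r$ that a block starts at $r$ has probability $1/\mu$.

We claim that $P_0$ satisfies (UD) with gaps $\tau_n$ and $e^{k_n}=\mu c^{-2}n^6$. Let $|a|=n$. Condition on the block $w$ covering the site $n+\tau_n+1$ and on its starting point $r$. The letters up to $n$ are then independent of the letters from $n+\tau_n+1$ onwards. So it suffices to prove
$$P_0([a]\mid w,r)\le\mu c^{-2}n^6P_0[a].\tag{7}$$
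Assume that the left side is positive.

If $r>n$, the left side equals $P_0([a]\mid R_r)\le\mu P_0[a]$.

If $r\le n$, then $w$ places at most one letter $1$ in $[1,n]$. Otherwise $w=B_k$ has two consecutive ones in $[1,n]$ at some distance $\ell_{k,j}<n$. By (6), $w$ would then end before $n+\tau_n+1$. Two cases remain.

- If $1\le r\le n$, then $a=a'10^{n-r}$ and the left side of (7) is $P_0([a']\mid R_r)$. Placing $D_n$ at $r$ gives $P_0[a]\ge\mu^{-1}P_0([a']\mid R_r)\,cn^{-3}$.
- If $r\le0$, then $a$ contains at most one letter $1$, so it is a subword of $D_nD_n$. Hence $P_0[a]\ge\mu^{-1}c^2n^{-6}$.

This proves (7).

**The measure $P$.** Write the letter $2$ at each site of $\mathbb Z$ independently with probability $1/2$. Fill each remaining maximal run with an independent $P_0$-distributed word. The resulting measure $P$ is stationary and mixing. For possibly empty binary words $w_i$ and total length $n$,
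$$P[w_02w_12\cdots2w_r]=2^{-n}\prod_iP_0[w_i].\tag{8}$$

Given the positions of the twos, two separated windows can interact only through the last binary piece of the first and the first binary piece of the second. Since $\tau_n$ and $k_n$ are nondecreasing, $P$ inherits (UD) from $P_0$.

By (8), $P[b2a]=\frac12P[b]P[a]$ for all words $a,b$. Hence
$$\pi_a(m)\le(1-P[a]/2)^{\lfloor m/(|a|+1)\rfloor},$$
and (1) holds.

**The measure $Q$.** Let $Q$ be the stationary concatenation of independent blocks, equal to $B_k2$ with probability $q_k=2^{-k}/t_k$ and to the single letter $2$ otherwise. The mean block length $\mu'$ is finite, and $Q$ is ergodic.

Since $-\ln P_0[B_k]\le|B_k|+\ln\mu$, formula (8) gives $f_n(y)\le(1+\ln(2\mu))n+O_y(1)$ whenever a block of $y$ ends at $n$. By Lemma 7, $h_c(Q|P)<\infty$. The proof of (WZ) in §4.2 used only Lemma 7 and (H), so it applies here.

**Divergence.** Put $N_k=\lceil e^{t_k/2}\rceil$. Call the words $10^{\ell_{k,j}-1}1$, for $j<4^k$, the *$k$-markers*. Under $P_0$, each $k$-marker occurs only at one specified place in a block $B_k$. Its $P$-probability is therefore at most $e^{-t_k}$. Since $\sum_kN_k4^ke^{-t_k}<\infty$, almost surely $x_1^{N_k}$ contains no $k$-marker for large $k$.

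By the law of large numbers, the first $\lfloor N_k/(2\mu')\rfloor$ complete blocks of $y$ eventually lie in $[1,N_k]$. The number of them equal to $B_k2$ is binomial, and $\sum_k(N_kq_k)^{-1}<\infty$. By Chebyshev's inequality and Borel–Cantelli, this number is eventually at least $N_kq_k/(5\mu')$.

Each such block contains $4^k-1$ markers, which overlap only at their endpoints. So almost surely, for large $k$,
$$Z_{N_k}\ge(4^k-1)\frac{q_k}{5\mu'}\cdot\frac{t_k}2=\frac{(4^k-1)2^{-k}}{10\mu'}\to\infty.\qquad∎$$

### 6.2. Unbounded constants: proof of Theorem 2(b)

Choose increasing integers $\ell_j\ge2^j$ with $k_{\ell_j}\ge j\ln2$. Then $J(n)=\min\{j:\ell_j\ge n\}$ satisfies $2^{J(n)-1}\le e^{k_n}$ and $J(n)=O(\ln n)$.

Choose increasing $N_j$ so large that, with $Q$-probability at least $1-2^{-j}$, the word $y_1^{N_j}$ contains at least $jN_j/\ln N_j$ disjoint copies of $0^{\ell_j+1}$. Choose decreasing $\rho_j>0$ with $\rho_j\le1/(2\ell_j)$ and $\rho_{j+1}\le1/N_j$.

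Define a Markov environment on $\{1,2,\dots\}$. From state $j$ it stays put with probability $1-\rho_j$. Otherwise it is resampled with weights proportional to $2^{-i}\rho_i$. Its stationary law is $(2^{-j})_j$.

After each update of the environment, toss a fair coin and emit a letter. If the new environment is $j$ and the current run of zeros has length at least $\ell_j$, emit $1$. Otherwise emit the coin. A coin equal to $1$ resets the run, so the output is a factor of the stationary environment and the coins. Its law $P^*$ is therefore ergodic.

Let $p(a\mid j,r)$ be the probability of emitting $a$ next, given environment $j$ and current run length $r$. Put $n=|a|$ and $J=J(n)$. We make three comparisons.

1. We have $p(a\mid j,r)\le2p(a\mid j,0)$. Given the environment path, the initial zeros of $a$ are no more likely from $r$ than from $0$. The first one has conditional probability between $1/2$ and $1$, and afterwards the two evolutions agree.
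2. We have $p(a\mid j,0)\le2^{j+1}P^*[a]$, because the state $(j,0)$ has probability at least $2^{-j-1}$.
3. For $j>J$, we have $p(a\mid j,0)\le2p(a\mid J,0)$. During these $n$ steps, both evolutions emit fair coins until the first resampling, and then they follow the same rule. Since $\rho_j\le\rho_J$ and $(1-\rho_J)^n\ge1/2$, each value of the first resampling time, including "later than $n$", is at most twice as likely from $j$ as from $J$.

Thus $p(a\mid j,r)\le2^{J+3}P^*[a]$ for all $j,r$. It follows that $P^*[ba]\le16e^{k_n}P^*[b]P^*[a]$. The time reversal $P$ of $P^*$ is ergodic and satisfies the stated decoupling inequality.

Starting from $(J,0)$ and not resampling gives $P[a]\ge2^{-n-J-2}$. So $\limsup H_n/n\le\ln2$. Gibbs' inequality gives $H_n\ge n\ln2$, and hence $h_c(Q|P)=\ln2$.

The probability that the environment exceeds $j$ somewhere in a given window of length $N_j$ is at most
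$$\sum_{i>j}2^{-i}(1+N_j\rho_i)\le2^{1-j}.$$
If it does not, the window contains no copy of $0^{\ell_j+1}$. By Borel–Cantelli, $Z_{N_j}\ge j$ for all large $j$, almost surely. ∎

### 6.3. Slow mixing: proof of Theorem 3(b)

Let $n_k$ be a multiple of $2^k$, and put $N_k=\lceil4^{-k}n_k\ln n_k\rceil$ and $\varepsilon_k=n_k/N_k$. Let $n_k$ increase so fast that
$$\varepsilon_1\le\tfrac12,\qquad\varepsilon_{k+1}\le\tfrac12\varepsilon_k,\qquad N_{k+1}\ge2N_k,\qquad\omega(n)\ge6\cdot4^{k+1}\ \text{ for }n\ge n_k.$$
Then $4^k/2\le\varepsilon_k\ln n_k\le4^k$.

Independently for each $k\ge1$ and $s\in\mathbb Z$, place an interval $[s,s+n_k-1]$ *of level $k$* with probability $1/N_k$. Almost surely each site is covered finitely often. The level of a covered site is the highest level covering it.

Set $X_t=1$ if $t$ is uncovered. If $t$ has level $k$, set $X_t=1$ when some interval of level $k$ covering $t$ starts at a site congruent to $t$ modulo $2^k$, and set $X_t=0$ otherwise. Let $P$ be the law of $X$.

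**Mixing.** If we delete the intervals containing both $0$ and $n$, the letters up to $0$ become independent of the letters from $n$ onwards. The probability that anything is deleted is at most $\sum_{j:n_j>n}\varepsilon_j$. Comparing the joint laws and the two marginals, we get, for $n_{k-1}\le n<n_k$,
$$\beta(n)\le3\sum_{j\ge k}\varepsilon_j\le6\varepsilon_k\le\frac{\omega(n)}{\ln n}.$$
In particular $\beta(n)\to0$.

**Runs of zeros.** Along a run of zeros the level cannot increase, because a site where it increases starts an interval of top level and carries a $1$. A stretch of the run with constant level $j$ contains no starting point of an interval of level $j$. It therefore lies in a single such interval and has length at most $2^j-1$. Consequently, a window met by no interval of level at least $k$ contains no copy of $0^{2^k-1}$.

**Divergence.** The expected number of intervals of level at least $k$ meeting $[1,N_k]$ is at most $\sum_{j\ge k}(N_k+n_j)/N_j\le3$. Each is present with probability at most $1/2$. So with probability at least $e^{-6}$ there is none. With probability at least $e^{-6}/2$ there is exactly one, and it has level $k$ and lies inside $[1,N_k]$.

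Suppose that the first event holds for $x$ and the second for $y$, with $k\ge2$. Then $y_1^{N_k}$ contains $n_k2^{-k}$ disjoint copies of $0^{2^k-1}$, while $x_1^{N_k}$ contains none. Hence
$$Z_{N_k}\ge2^{-k}\varepsilon_k\ln N_k\ge2^{k-1}$$
with probability at least $e^{-12}/2$. ∎

## 7. Proof of Theorem 5

By ergodic decomposition, assume that $Q$ is ergodic, and put $h=h_c(Q|P)$. Fix rationals $0\le\alpha<h<\gamma$, taking instead $\alpha=0$ if $h=0$ and $\gamma=\infty$ if $h=\infty$. Fix $\varepsilon\in(0,1/2)$.

Call a site $i\ge1$ *good* if $\alpha\ell\le f([i,i+\ell-1])\le\gamma\ell$ for all $\ell\ge j$. By Lemma 7 and Birkhoff's theorem, almost surely the density of bad sites tends to zero as $j\to\infty$, and site $1$ is good for large $j$.

Call an interval $I=[s,s+\ell-1]$ of the parsing *regular* if $\ell\ge2j$ and each of $[s-\varepsilon\ell,s]$ and $[s,s+\varepsilon\ell]$ contains a good site. By monotonicity of $f$, a regular interval satisfies
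$$(1-\varepsilon)\alpha|I|\le f(I)\le(1+\varepsilon)\gamma|I|.\tag{9}$$

Let $b_n$ be the number of bad sites in $[1,n]$. There are three kinds of irregular interval.

- Those with $\ell<2j$ have total length at most $2jc_n=o(n)$.
- Those with no good site in $[s,s+\varepsilon\ell]$ have total length at most $b_n/\varepsilon$.
- Suppose that $[s-\varepsilon\ell,s]$ has no good site. Since site $1$ is good, $s$ lies in a maximal run of bad sites in $[1,n]$ of some length $d\ge\varepsilon\ell$. Then $I$ lies in this run extended to the right by $d/\varepsilon$. Such intervals have total length at most $(1+1/\varepsilon)b_n$.

So, for large $j$, the irregular intervals eventually cover an arbitrarily small fraction of $[1,n]$. The lower bound now follows from (9) and $f\ge0$, on letting $\varepsilon\to0$ and $\alpha\to h$. If $h<\infty$, Lemma 8(a) makes the contribution of the irregular intervals arbitrarily small. Then (9) gives the upper bound on letting $\varepsilon\to0$ and $\gamma\to h$. ∎
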